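\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dV}{\,\mathrm{dV}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Local mass and zeros of random holomorphic sections]
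{Local mass and concentration of zeros of square-integrable
random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the concentration estimate of Drewitz, Liu and
Marinescu for the zeros of Gaussian holomorphic sections defined by
Toeplitz operators on a complete Hermitian manifold. The proof uses the
$\cL^2$-estimate for $\dbar$, the sub-mean value inequality and the
Laplace transform of a Gaussian quadratic form. It needs no asymptotic
expansion and no off-diagonal estimate of any kernel. It also removes the
regularity assumption on the symbol, and it improves the error caused by
gaps of radius $r$ in the support from $r^{1/(2n+2)}$ to $r^2$. An example
shows that the exponent $2$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the zeros of a random quantum state on which
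a quantized observable has acted. In Berezin--Toeplitz quantization the
states are holomorphic sections of high powers of a positive line bundle
$L$ on an $n$-dimensional complex manifold, and a function $f$ acts on them
by Toeplitz operators $T_{f,p}$. Applying $T_{f,p}$ to a standard Gaussian
section produces a square-integrable random section $\bS_{f,p}$. This model
was studied by Ancona--Le Floch \cite{AF} on compact K\"ahler manifolds and
by Drewitz--Liu--Marinescu \cite{DLM25,DLM} on complete Hermitian
manifolds.

The main theorem of \cite{DLM} says that, outside an event of probability
$e^{-Cp^{n+1}}$, the normalized zero divisor of $\bS_{f,p}$ is close to the
curvature form of $L$ wherever the support of $f$ has only small gaps. Our
purpose is to prove this theorem by elementary means. The point is that the
probabilistic part depends only on the \emph{expected} mass of $\bS_{f,p}$
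in a ball, and only on its order of magnitude.

\subsection{Geometric setting and the random sections}

Throughout, $(X,\Theta)$ is a connected Hermitian manifold of complex
dimension $n$, with volume form $\mathrm{dV}=\Theta^n/n!$, Riemannian
distance $\dist$ and open geodesic balls $\B(x,r)$. We fix holomorphic line
bundles $(L,h_L)$ and $(E,h_E)$ with smooth Hermitian metrics. The Chern
curvatures of $L$, $E$ and $\det T^{(1,0)}X$ are written $R^L$, $R^E$ and
$R^{\det}$, and $c_1(L,h_L)=\frac{\sqrt{-1}}{2\pi}R^L$. We work under the
hypothesis of \cite{DLM}.

\begin{Condition}\label{cond}
The manifold $(X,\Theta)$ is complete, and for some $\varepsilon_0,C_0>0$,
\[
\sqrt{-1}R^L\geq\varepsilon_0\Theta,\qquad
\sqrt{-1}(R^{\det}+R^E)>-C_0\Theta,\qquad |\partial\Theta|<C_0 .
\]
\end{Condition}

For a section $s$ of $L^p\otimes E$ we write $|s|$ for the pointwise norm,
$\|s\|_W^2=\int_W|s|^2\dV$ and $\|s\|=\|s\|_X$. Let $P_p$ be the orthogonal
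projection of $\cL^2(X,L^p\otimes E)$ onto its subspace
$H^0_{(2)}(X,L^p\otimes E)$ of holomorphic sections. Let
$\cL^\infty_{\rm c}(X,\R)$ be the space of bounded measurable real functions
$f$ whose essential support $\Sigma_f$ is compact. For such $f$, with $M_f$
the multiplication by $f$, the Toeplitz operator
\[
T_{f,p}=P_pM_fP_p
\]
is self-adjoint, has norm at most $\|f\|_\infty$, and is Hilbert--Schmidt
(see \eqref{eq:HS}). Choose an orthonormal basis $\{S^p_j\}_j$ of
$H^0_{(2)}(X,L^p\otimes E)$ with $T_{f,p}S^p_j=\lambda^p_jS^p_j$, and
independent standard complex Gaussian variables $\{\eta^p_j\}_j$. The random
section of \cite[Definition 1.2]{DLM} and its variance are
\begin{equation}\label{eq:S}
\bS_{f,p}=\sum_j\eta^p_j\lambda^p_jS^p_j,\qquad
T^2_{f,p}(x,x)=\sum_j(\lambda_j^p)^2|S^p_j(x)|^2 .
\end{equation}
The first series converges almost surely in $\cL^2$. Nothing is assumed
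about the joint law for different values of $p$.

\subsection{Concentration of the zeros}

We measure a $(1,1)$-current $T$ on an open set $U$ by
$\|T\|_{U,-2}=\sup|\langle T,\varphi\rangle|$, the supremum being over smooth
$(n-1,n-1)$-forms $\varphi$ with compact support in $U$ and
$|\varphi|_{\mathscr C^2}\leq1$. The current of integration over the zero
divisor of $s$ is denoted by $[\Div(s)]$.

\begin{Definition}
For $f\in\cL^\infty_{\rm c}(X,\R)$ and a nonempty open set $U$, let $r(f,U)$
be the supremum of the radii of the geodesic balls contained in
$U\setminus\Sigma_f$, with $r(f,U)=0$ if $U\subset\Sigma_f$. For $f\neq0$
we also put
\[
d(f,U)=\sup_{x\in U}\dist(x,\Sigma_f).
\]
\end{Definition}

The following is \cite[Theorem 1.8]{DLM}, except that there $f$ is also
required to be of class $\mathscr C^{m(U')+1}$ almost everywhere on $U'$,
for a certain integer $m(U')\geq 6n+6$.

\begin{Theorem}\label{thm:main}
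Assume Condition \ref{cond}, and let $U\Subset U'$ be nonempty open subsets
of $X$. There is a constant $r(U,U')>0$ with the following property. If
$f\in\cL^\infty_{\rm c}(X,\R)$ satisfies
\[
\delta_0(f):=\Big(\frac{r(f,U')}{r(U,U')}\Big)^{1/(2n+2)}<\frac12,
\]
then $U\cap\Sigma_f\neq\varnothing$, and for each $\delta>\delta_0(f)$ there
is $C=C(U',f,\delta)>0$ such that for all large $p$,
\begin{equation}\label{eq:main}
\P\Big(\Big\|\frac1p[\Div(\bS_{f,p})]-c_1(L,h_L)\Big\|_{U,-2}
>\frac\delta\pi\Big)\leq e^{-Cp^{n+1}} .
\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:as}
\limsup_{p\to\infty}
\Big\|\frac1p[\Div(\bS_{f,p})]-c_1(L,h_L)\Big\|_{U,-2}
\leq\frac{\delta_0(f)}\pi .
\end{equation}
\end{Theorem}

Our argument gives a stronger estimate, which is quadratic in the size of
the gaps.

\begin{Theorem}\label{thm:quad}
Assume Condition \ref{cond}, and let $U\Subset X$ be a nonempty open set.
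There are constants $A=A(U)>0$ and $\rho_0=\rho_0(U)>0$ with the following
property. If $0\neq f\in\cL^\infty_{\rm c}(X,\R)$ and
$d(f,U)<\rho\leq\rho_0$, then there is $C=C(f,\rho)>0$ such that for all
large $p$, with probability at least $1-e^{-Cp^{n+1}}$,
\begin{equation}\label{eq:quad}
\frac1p\int_U\big|\log|\bS_{f,p}|\big|\dV\leq A\rho^2
\quad\text{and}\quad
\Big\|\frac1p[\Div(\bS_{f,p})]-c_1(L,h_L)\Big\|_{U,-2}\leq A\rho^2 .
\end{equation}
\end{Theorem}

Proposition \ref{prop:sharp} shows that in general $\rho^2$ cannot be
replaced by $o(\rho^2)$.

\subsection{Large deviations and hole probabilities on the support}

On the support of $f$ the number $\rho$ may be taken arbitrarily small. This
extends \cite[Theorem 1.12]{DLM}, and the hole estimate in
\cite[Theorem 1.14]{DLM}, to symbols with no regularity.

\begin{Corollary}\label{cor:supp}
Assume Condition \ref{cond}. Let $f\in\cL^\infty_{\rm c}(X,\R)$ and let
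$U\subset\Sigma_f$ be a nonempty open set. Then \eqref{eq:main} holds for
every $\delta>0$, with some $C=C(U,f,\delta)>0$ and all large $p$, and the
norm in \eqref{eq:main} tends to $0$ almost surely. Furthermore, for some
$C'>0$ and all large $p$,
\[
\P\big(\Div(\bS_{f,p})\cap U=\varnothing\big)\leq e^{-C'p^{n+1}}.
\]
\end{Corollary}

For compact $X$ and $f\equiv1$ we recover the estimates of
Shiffman--Zelditch--Zrebiec \cite[Theorem 1.5 and Lemma 1.6]{SZZ}.

\subsection{The method and earlier work}

The overall plan is due to Sodin--Tsirelson \cite{ST}. It was carried to
higher dimensions and to manifolds in \cite{Zr,SZZ}, and it is the plan of
\cite{DLM23,DLM25,DLM}. One shows that the random section is nowhere
exponentially large and is not exponentially small throughout any ball. One
then deduces an $\cL^1$-bound for its logarithm and applies the
Poincar\'e--Lelong formula. We keep this plan and replace its two laborious
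steps.

\begin{itemize}
\item[(i)] \emph{The lower bound in a ball.} In \cite{SZZ,DLM} one proves
that the values of the section on a lattice of mesh comparable to $p^{-1/2}$
are almost independent. For this, \cite[Section 2]{DLM} develops high-order
near-diagonal expansions and off-diagonal bounds for the kernel of
$T^2_{f,p}$, which is the source of the regularity assumption. We use the
mass $Y=\|\bS_{f,p}\|_B^2$ in the ball $B$ instead. If $\|f\|_\infty=1$,
Bernoulli's inequality gives
\[
\P(Y\leq y)\leq e\,y^{\E[Y]} .
\]
With $y=e^{-\varepsilon p}$, the speed $p^{n+1}$ thus follows from
$\E[Y]\geq cp^n$. We prove this last bound with one peak section at each
Lebesgue point of $f$.

\item[(ii)] \emph{The $\cL^1$-bound.} In \cite[Section 4.1]{SZZ} and
\cite[Section 4.4]{DLM} this is obtained by discretizing Poisson integrals
on a family of spheres, which produces the exponent $1/(2n+2)$. We apply the
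sub-mean value inequality on small balls centered at the points where the
lower bound holds, and add up.
\end{itemize}

The tools themselves are classical. Peak sections are constructed as in Tian
\cite{Ti}, and coherent states serve as approximate eigenvectors of Toeplitz
operators in \cite{BMMP}, for instance. Lemma \ref{lem:mean}(i) is the usual
local bound for Bergman kernels (cf.\ \cite{Be}), and Lemma \ref{lem:tails}
is an instance of Chernoff's method. The principle that the mass of a section
governs its zeros goes back to Nonnenmacher--Voros \cite{NV} and
Shiffman--Zelditch \cite{SZ}. Bayraktar \cite{Ba} and Bayraktar--Bojnik
\cite{BB} combine it with estimates for random quadratic forms to prove
equidistribution. Our proof can be read as a quantitative form of this
principle at the speed $p^{n+1}$. No result of \cite{DLM} is used.

\subsection{Organization of the paper}

Section \ref{sec:toeplitz} contains the estimates for $T_{f,p}$, and Section
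\ref{sec:gauss} the probabilistic estimates. Theorems \ref{thm:quad} and
\ref{thm:main} are proved in Section \ref{sec:zeros}. Section
\ref{sec:support}, on which these proofs do not depend, treats Corollary
\ref{cor:supp} and the optimality of the exponent.

\section{Toeplitz operators and their kernels on the diagonal}
\label{sec:toeplitz}

Condition \ref{cond} is assumed from now on.

\subsection{Bergman projections and sub-mean value inequalities}

We recall the standard $\cL^2$-estimate for $\dbar$ in the form of a spectral
gap \cite[Section 6.1, (6.1.8)]{MM}. Under Condition \ref{cond} there are
$C_1,C_2>0$ such that, for large $p$, the self-adjoint operator
$\dbar^*\dbar$ on $\cL^2(X,L^p\otimes E)$ has its spectrum in
$\{0\}\cup[C_1p-C_2,\infty)$. Its kernel is $H^0_{(2)}(X,L^p\otimes E)$. We
need only the following weak consequence: for all large $p$,
\begin{equation}\label{eq:dbar}
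\|\sigma-P_p\sigma\|\leq\|\dbar\sigma\|
\qquad\text{for all }\sigma\in\mathscr C_{\rm c}^\infty(X,L^p\otimes E).
\end{equation}

\begin{Lemma}\label{lem:mean}
Let $K$ be a compact subset of an open set $W\subset X$. There are $a,t_0>0$
such that for all $p\geq1$, all $x\in K$ and all holomorphic sections $s$ of
$L^p\otimes E$ over $W$:
\begin{itemize}
\item[(i)] $|s(x)|^2\leq ap^n\|s\|_W^2$;
\item[(ii)] if $|s|\leq1$ on $W$ and $0<t\leq t_0$, then $\B(x,t)\subset W$
and
\[
\int_{\B(x,t)}\big|\log|s|\big|\dV
\leq at^{2n}\Big(\big|\log|s(x)|\big|+pt^2\Big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
After splitting $K$ into finitely many compact pieces, we may assume that
$K\subset V\Subset V'\subset W$, where $V$ is open and $V'$ is a holomorphic
chart on which $L$ and $E$ have holomorphic frames $e_L$ and $e_E$. On $V$
the metric and the volume form are comparable to the Euclidean ones. Hence
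there are $\Lambda,t_0>0$ such that, for $x\in K$ and $t\leq t_0$, the
Euclidean ball $D$ with center $x$ and radius $\Lambda t$ satisfies
$\B(x,t)\subset D\subset V$. Let $\Av_D$ denote the Euclidean average over
$D$.

Write $s=Fe_L^{\otimes p}\otimes e_E$, so that
$\log|s|=\log|F|+p\log|e_L|+\log|e_E|$. The function $\log|F|$ satisfies the
sub-mean value inequality. The averages over $D$ of the smooth functions
$\log|e_L|$ and $\log|e_E|$ differ from their values at $x$ by $O(t^2)$,
since the linear Taylor terms have average zero. Thus
\begin{equation}\label{eq:mean}
\log|s(x)|\leq\Av_D\log|s|+a_0pt^2 ,
\end{equation}
with $a_0$ independent of $p$, $s$, $x$ and $t$.

For $t=t_0/\sqrt p$, Jensen's inequality turns \eqref{eq:mean} into
$|s(x)|^2\leq e^{2a_0t_0^2}\Av_D|s|^2$, which gives (i). If $|s|\leq1$, then
\eqref{eq:mean} reads
$\Av_D\big|\log|s|\big|\leq\big|\log|s(x)|\big|+a_0pt^2$, which gives (ii).
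\end{proof}

\subsection{Bounds for the Toeplitz kernel}

Let $f\in\cL^\infty_{\rm c}(X,\R)$ and let $\{s_j\}_j$ be any orthonormal
basis of $H^0_{(2)}(X,L^p\otimes E)$. The sum $\sum_j|s_j(x)|^2$ is the
squared norm of evaluation at $x$, so by Lemma \ref{lem:mean}(i) it is at
most $ap^n$ on $\Sigma_f$. Therefore
\begin{equation}\label{eq:HS}
\sum_j\|T_{f,p}s_j\|^2\leq\sum_j\|fs_j\|^2\leq ap^n\int_Xf^2\dV .
\end{equation}
So $T_{f,p}$ is Hilbert--Schmidt and $\int_XT^2_{f,p}(x,x)\dV=O(p^n)$. We now
prove a local lower bound of the same order.

\begin{Proposition}\label{prop:trace}
If an open set $B$ meets $\Sigma_f$, then
\[
\liminf_{p\to\infty}\,p^{-n}\int_BT^2_{f,p}(x,x)\dV(x)>0 .
\]
\end{Proposition}

\begin{proof}
The Lebesgue points $x\in B$ of $f$ with $f(x)\neq0$ form a set of positive
measure. By Fatou's lemma it suffices to show that
$\liminf_pp^{-n}T^2_{f,p}(x,x)>0$ at each of them. Fix such a point $x$. All
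constants below may depend on $x$ and $f$.

Take holomorphic coordinates $z$ centered at $x$, and local holomorphic
frames $e_L$, $e_E$ of norm $1$ at $x$. Multiplying $e_L$ by the exponential
of a holomorphic polynomial, we remove the pluriharmonic terms from the
second-order Taylor polynomial of $\log|e_L|^2$. What remains is a negative
definite Hermitian form, because $L$ is positive. So on a small coordinate
ball around $x$ we have $|e_L|^2\leq e^{-b|z|^2}$ for some $b>0$, and
$|e_E|\leq2$. Let $\chi$ be a smooth function with compact support in this
ball, equal to $1$ on an open neighborhood $W$ of $x$, and put
$\sigma_p=\chi\,e_L^{\otimes p}\otimes e_E$. Then $|\sigma_p(x)|=1$ and
\begin{equation}\label{eq:peak}
\|\sigma_p\|^2=O(p^{-n}),\qquad
\|\sigma_p-P_p\sigma_p\|^2=o(p^{-n}),\qquad
\|(f-f(x))\sigma_p\|^2=o(p^{-n}).
\end{equation}
The first estimate is a Gaussian integral. The second follows from
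\eqref{eq:dbar}: since $\dbar\chi$ vanishes near $x$, the norm
$\|\dbar\sigma_p\|$ is exponentially small. For the third, let $m$ be
Lebesgue measure and $R>0$. For large $p$, the quantity
$p^n\|(f-f(x))\sigma_p\|^2$ is at most a constant, independent of $R$ and
$p$, times
\[
p^n\int_{|z|<R/\sqrt p}|f-f(x)|\,dm(z)+\int_{|w|\geq R}e^{-b|w|^2}\,dm(w).
\]
The first term tends to $0$ as $p\to\infty$, because $x$ is a Lebesgue point,
and the second tends to $0$ as $R\to\infty$. This proves \eqref{eq:peak}.

By \eqref{eq:peak}, the section
\[
T_{f,p}\sigma_p-f(x)\sigma_p
=P_p\big((f-f(x))\sigma_p\big)
+\big(P_pM_f+f(x)\big)(P_p\sigma_p-\sigma_p)
\]
has squared norm $o(p^{-n})$. It is holomorphic on $W$, so its norm at the
point $x$ tends to $0$ by Lemma \ref{lem:mean}(i). Hence
$|(T_{f,p}\sigma_p)(x)|\to|f(x)|>0$. On the other hand
$T_{f,p}\sigma_p=\sum_j\langle\sigma_p,S^p_j\rangle\lambda^p_jS^p_j$, so the
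Cauchy--Schwarz inequality gives
\[
|(T_{f,p}\sigma_p)(x)|^2\leq\|\sigma_p\|^2\,T^2_{f,p}(x,x).
\]
Since $\|\sigma_p\|^2=O(p^{-n})$, the claim follows.
\end{proof}

\section{Local mass of Gaussian
\texorpdfstring{$\cL^2$}{L2}-holomorphic sections}\label{sec:gauss}

In this section $0\neq f\in\cL^\infty_{\rm c}(X,\R)$ is fixed.

\subsection{Tail estimates for the mass}

For an open set $B\subset X$, define the normalized mass and its expectation
by
\[
Y_p(B)=\frac{\|\bS_{f,p}\|_B^2}{\|f\|_\infty^2},\qquad
\tau_p(B)=\E[Y_p(B)]=\frac1{\|f\|_\infty^2}\int_BT^2_{f,p}(x,x)\dV(x).
\]

\begin{Lemma}\label{lem:tails}
For all $p\geq1$ and $y>0$,
\[
\P\big(Y_p(B)\leq y\big)\leq e\,y^{\tau_p(B)},\qquad
\P\big(Y_p(B)\geq y\big)\leq2^{\tau_p(B)}e^{-y/2}.
\]
\end{Lemma}

\begin{proof}
Write $Y=Y_p(B)$ and $\tau=\tau_p(B)$. By homogeneity we may assume
$\|f\|_\infty=1$. The operator
\[
Q:H^0_{(2)}(X,L^p\otimes E)\to\cL^2(B,L^p\otimes E),\qquad
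Qs=(T_{f,p}s)|_B,
\]
is compact and has norm at most $1$. So $QQ^*$ has an orthonormal basis of
eigenvectors $v_k$, with eigenvalues $\mu_k\in[0,1]$. The coordinates
\[
\zeta_k=\langle\bS_{f,p}|_B,v_k\rangle
=\sum_j\eta^p_j\langle S^p_j,Q^*v_k\rangle
\]
are jointly circular complex Gaussian, and
$\E[\zeta_k\overline{\zeta_l}]=\langle Q^*v_l,Q^*v_k\rangle=\mu_k\delta_{kl}$.
Hence $Y=\sum_k|\zeta_k|^2$ is a sum of independent exponential variables
with means $\mu_k$, and $\sum_k\mu_k=\tau$. Bernoulli's inequality says that
$(1+t)^\mu\leq1+t\mu$ for $t>-1$ and $0\leq\mu\leq1$. Therefore
\[
\E[e^{-tY}]=\prod_k(1+t\mu_k)^{-1}\leq(1+t)^{-\tau},\qquad t>-1 .
\]
Markov's inequality with $t=1/y$ gives
$\P(Y\leq y)\leq e(1+1/y)^{-\tau}\leq e\,y^\tau$. With $t=-1/2$ it gives the
second bound.
\end{proof}

\subsection{Pointwise bounds for the random sections}

\begin{Proposition}\label{prop:good}
For each $\rho>0$ there is $C=C(f,\rho)>0$ with the following property. Given
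$W\Subset X$, for all large $p$ we have, with probability at least
$1-e^{-Cp^{n+1}}$:
\begin{itemize}
\item[(a)] $|\bS_{f,p}|\leq e^{\rho^2p}$ on $W$;
\item[(b)] every point of $\Sigma_f$ is at distance less than $\rho$ from a
point $\xi$ with $|\bS_{f,p}(\xi)|\geq e^{-\rho^2p}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Cover $\Sigma_f$ by balls $B_1,\dots,B_\ell$ of radius $\rho/2$ with centers
in $\Sigma_f$. By Proposition \ref{prop:trace} there is $c=c(f,\rho)>0$ such
that $\tau_p(B_i)\geq cp^n$ for all $i$ and all large $p$. By \eqref{eq:HS},
$\tau_p(X)=O(p^n)$. Lemma \ref{lem:tails} now shows that, for large $p$,
\begin{equation}\label{eq:event}
Y_p(X)<e^{\rho^2p}\qquad\text{and}\qquad
Y_p(B_i)>e^{-\rho^2p}\quad(1\leq i\leq\ell)
\end{equation}
outside an event of probability at most
\[
2^{O(p^n)}\exp\big(-\tfrac12e^{\rho^2p}\big)+\ell\,e^{1-c\rho^2p^{n+1}}
\leq e^{-Cp^{n+1}},\qquad C=\tfrac12c\rho^2 .
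\]
Suppose that \eqref{eq:event} holds. Lemma \ref{lem:mean}(i), applied to
$\overline W\subset X$, gives
$|\bS_{f,p}|^2\leq a\|f\|_\infty^2\,p^ne^{\rho^2p}$ on $W$. Also, each $B_i$
contains a point where
$|\bS_{f,p}|^2\geq\|f\|_\infty^2e^{-\rho^2p}/\Vol(B_i)$. For large $p$ these
two bounds imply (a) and (b).
\end{proof}

\section{Asymptotics of the random zeros}\label{sec:zeros}

\subsection{The quadratic estimate; proof of Theorem \ref{thm:quad}}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Put $K=\{x:\dist(x,U)\leq1\}$ and $W=\{x:\dist(x,U)<2\}$. Since $X$ is
complete, $K$ is compact and $W\Subset X$. Let $a,t_0$ be the constants of
Lemma \ref{lem:mean} for this pair, and set $\rho_0=\frac13\min\{1,t_0\}$.

Let $d(f,U)<\rho\leq\rho_0$. Choose a maximal set of points
$x_1,\dots,x_N\in U$ with mutual distances at least $\rho$. The balls
$\B(x_k,\rho)$ cover $U$. The balls $\B(x_k,\rho/2)$ are disjoint subsets of
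$K$, each of volume at least a constant times $\rho^{2n}$. Thus
$N\leq a'\rho^{-2n}$, where $a'$ depends only on $U$.

We work on the event of Proposition \ref{prop:good}. As
$\dist(x_k,\Sigma_f)<\rho$, property (b) provides points
$\xi_k\in\B(x_k,2\rho)\subset K$ with $|\bS_{f,p}(\xi_k)|\geq e^{-\rho^2p}$.
The balls $\B(\xi_k,3\rho)$ cover $U$. By (a), the section
$s=e^{-\rho^2p}\bS_{f,p}$ satisfies $|s|\leq1$ on $W$, and
$\big|\log|s(\xi_k)|\big|\leq2\rho^2p$. Lemma \ref{lem:mean}(ii) yields
\[
\int_U\big|\log|s|\big|\dV
\leq\sum_{k=1}^N\int_{\B(\xi_k,3\rho)}\big|\log|s|\big|\dV
\leq Na(3\rho)^{2n}(2\rho^2p+9\rho^2p)
\leq11\cdot9^naa'\rho^2p .
\]
This proves the first inequality in \eqref{eq:quad}, with the constant
$A_1=11\cdot9^naa'+\Vol(U)$.

In particular $\bS_{f,p}\not\equiv0$. For a test form $\varphi$ supported in
$U$, the Poincar\'e--Lelong formula \cite[Theorem 2.3.3]{MM} states that
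\begin{equation}\label{eq:PL}
\Big\langle\frac1p[\Div(\bS_{f,p})]-c_1(L,h_L),\varphi\Big\rangle
=\frac{\sqrt{-1}}{\pi p}\int_U\log|\bS_{f,p}|\,\partial\dbar\varphi
+\frac1p\int_Uc_1(E,h_E)\wedge\varphi .
\end{equation}
If $|\varphi|_{\mathscr C^2}\leq1$, the right-hand side has modulus at most
$A_2(A_1\rho^2+1/p)$, where $A_2\geq1$ depends only on $U$. So both
inequalities in \eqref{eq:quad} hold with $A=A_2(A_1+1)$ once
$p\geq\rho^{-2}$.
\end{proof}

\subsection{The concentration estimate; proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r_*=r(U,U')>0$ so small that
\[
r_*\leq\rho_0(U),\qquad \pi A(U)r_*^2\leq1,\qquad
\B(x,r_*)\subset U'\ \text{ for all }x\in U,
\]
and that $U$ contains a ball of radius $r_*$. Write $\delta_0=\delta_0(f)$
and $r=r(f,U')=\delta_0^{2n+2}r_*<r_*$. Every ball in $U'$ of radius greater
than $r$ meets $\Sigma_f$. Hence $U\cap\Sigma_f\neq\varnothing$ and
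$d(f,U)\leq r$.

If $r>0$, we apply Theorem \ref{thm:quad} to $U$ with $\rho=2r$. This is
allowed, because $\delta_0<\frac12$ gives $\rho\leq\delta_0r_*\leq\rho_0(U)$.
Since $A(U)\rho^2\leq\delta_0^2/\pi<\delta/\pi$, we obtain \eqref{eq:main}.

If $r=0$, then $U'\subset\Sigma_f$, so $U'\Subset X$ and $d(f,U')=0$. We
apply Theorem \ref{thm:quad} to $U'$, with $\rho\leq\rho_0(U')$ so small that
$A(U')\rho^2\leq\delta/\pi$. Since $\|\cdot\|_{U,-2}\leq\|\cdot\|_{U',-2}$,
we again obtain \eqref{eq:main}.

In both cases $\rho$, and therefore $C=C(f,\rho)$, depends only on $U'$, $f$
and $\delta$. Finally, \eqref{eq:as} follows from \eqref{eq:main} and the
Borel--Cantelli lemma, applied with $\delta=\delta_0+1/j$ for
$j=1,2,\dots$
\end{proof}

\section{Zeros on the support of the symbol and in its gaps}
\label{sec:support}

\subsection{Equidistribution and holes; proof of Corollary \ref{cor:supp}}

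\begin{proof}[Proof of Corollary \ref{cor:supp}]
We have $U\Subset X$ and $d(f,U)=0$, so Theorem \ref{thm:quad} applies with
every small $\rho>0$. This gives \eqref{eq:main} for all $\delta>0$, and the
Borel--Cantelli lemma gives the almost sure convergence. If $\bS_{f,p}$ has
no zero in $U$, the norm in \eqref{eq:main} equals the positive number
$\|c_1(L,h_L)\|_{U,-2}$. Taking this number for $\delta$ proves the hole
estimate.
\end{proof}

\subsection{An example on the complex plane}

Let $X=\C$ with the Euclidean metric. Let $L$ be the trivial bundle with
$|1|^2_{h_L}=e^{-|z|^2}$, and let $E$ be the trivial Hermitian bundle.
Condition \ref{cond} holds, and $P_p$ is given by the Bargmann--Fock kernel,
whose pointwise norm is $|P_p(w,z)|=\frac p\pi e^{-p|z-w|^2/2}$. Put
\[
U=\{|z|<1\},\quad U'=\{|z|<2\},\quad
\psi_k(z)=\cos(k\operatorname{Re}z),\quad
f_k=\boldsymbol 1_{U'\cap\{\psi_k>0\}} .
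\]
For large $k$ we have $d(f_k,U)=r(f_k,U')=\pi/(2k)$.

\begin{Proposition}\label{prop:sharp}
There is $c>0$ such that for each large $k$, almost surely,
\[
\liminf_{p\to\infty}
\Big\|\frac1p[\Div(\bS_{f_k,p})]-c_1(L,h_L)\Big\|_{U,-2}\geq ck^{-2}.
\]
\end{Proposition}

\begin{proof}
Set $u_p=\frac1p\log|\bS_{f_k,p}|^2$. By Theorem \ref{thm:quad} and the
Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:ex1}
\lim_{p\to\infty}\int_{U\cap\{\psi_k>0\}}|u_p|\dV=0,\qquad
\limsup_{p\to\infty}\int_U|u_p|\dV\leq2A(U)\Big(\frac\pi k\Big)^2 .
\end{equation}
Let $\psi_k^-=\max\{-\psi_k,0\}$ and $g=(\psi_k^-/k)^2$. The function
$\psi_k$ is $k$-Lipschitz and nonnegative on $\Sigma_{f_k}$, so
$|z-w|^2\geq g(z)$ for $w\in\Sigma_{f_k}$. Hence
\[
\E\big[e^{pu_p(z)}\big]=\|T_{f_k,p}P_p(\cdot,z)\|^2
\leq\|f_kP_p(\cdot,z)\|^2\leq2p^2e^{-pg(z)} .
\]
Fix a nonzero $\chi\in\mathscr C^\infty_{\rm c}(U)$ with $\chi\geq0$, and let
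$\nu$ be the probability measure proportional to $\chi\psi_k^-\dV$. By
Markov's inequality and the Borel--Cantelli lemma, almost surely
$\int e^{p(u_p+g)}\,d\nu\leq p^4$ for all large $p$. Jensen's inequality then
gives $\limsup_p\int(u_p+g)\,d\nu\leq0$. Together with the first part of
\eqref{eq:ex1}, this shows that
\begin{equation}\label{eq:ex2}
\liminf_{p\to\infty}\int_Uu_p\chi\psi_k\dV
\geq k^{-2}\int_U\chi(\psi_k^-)^3\dV\geq c'k^{-2}.
\end{equation}
Here $c'>0$ is independent of $k$ for large $k$, since the last integral
tends to $\frac2{3\pi}\int_U\chi\dV$.

The test functions $\varphi_k=-k^{-2}\chi\psi_k$ are bounded in
$\mathscr C^2$, and $\Delta\varphi_k=\chi\psi_k+O(1/k)$ uniformly. For
$\varphi=\varphi_k$ the right-hand side of \eqref{eq:PL} equals
$\frac1{4\pi}\int_Uu_p\Delta\varphi_k\dV$. By \eqref{eq:ex2} and the second
part of \eqref{eq:ex1}, its lower limit is at least
$\frac{c'}{4\pi}k^{-2}-O(k^{-3})$. The proposition follows.
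\end{proof}

\end{document}
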